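\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\intr}{int}

\title{Subgraphs and algorithmic recognition\\ of spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedl, Munser, Quintanilha and Santos Rego that isomorphism of piecewise-linear spatial graphs is decidable, also in the presence of vertex colors, edge colors and edge orientations.

We first show that two embeddings of a graph which agree on all proper subgraphs are equivalent, provided that each can be split by a sphere meeting it in at most a vertex. It then suffices to run the algorithm of Haken and Matveev on those subgraphs to which it applies, and to ignore the others. No canonical decomposition is needed.
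\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main result}

A spatial graph is a finite graph embedded piecewise-linearly in an oriented $3$-sphere. It may be disconnected, and it may have loops, multiple edges and isolated vertices. It may also be \emph{decorated} with any combination of a vertex coloring, an edge coloring and edge orientations, where colors are natural numbers. Two spatial graphs are \emph{isomorphic} if some orientation-preserving piecewise-linear homeomorphism of the ambient spheres carries the vertices, edges and decorations of one onto those of the other. The purpose of this article is to give a simpler proof of the following theorem of Friedl, Munser, Quintanilha and Santos Rego~\cite{FMQS}.

\begin{thm}[Algorithmic recognition of spatial graphs]\label{thm.main}
It is algorithmically decidable whether two given spatial graphs, with decorations of the same type, are isomorphic.
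\end{thm}

Each spatial graph is given to the algorithm as an oriented triangulated $3$-sphere, a list of the subcomplexes that are its vertices and edges, and its decorations.

\subsection{Matveev's Recognition Theorem}

As in~\cite{FMQS}, we encode a spatial graph by its exterior, marked with a pattern on the boundary. A theorem of Matveev~\cite{Mat}, which completes a program of Haken, decides whether two manifolds with boundary pattern are homeomorphic. Its hypotheses exclude essential spheres, as well as essential discs that miss the pattern. They can therefore fail when the graph is \emph{decomposable}, that is, when it is split non-trivially by a sphere that misses it or meets it only in a vertex. The task is to deal with such graphs.

\subsection{Comparison on subgraphs}

The solution in~\cite{FMQS} is a decomposition theory. The authors define disjoint unions and vertex sums, organize iterated sums into trees, prove existence and uniqueness of decompositions into pieces and into trees of blocks, and then compute and compare these decompositions.

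We instead guess at the outset which vertices and edges are to correspond. This disposes of the decorations, and leaves us with two embeddings of one abstract graph. The decomposition theory can then be replaced by a single statement.

\begin{thm}[Proper subgraphs determine decomposable embeddings]\label{thm.proper}
Let $f,g$ be decomposable embeddings of a graph~$G$. If their restrictions to every proper subgraph of~$G$ are equivalent, then $f$ and~$g$ are equivalent.
\end{thm}

The two splitting spheres may divide~$G$ in unrelated ways. Together they cut it into four parts, and we put these parts into the four quadrants of~$S^3$. The resulting embedding splits in both ways, so it can be compared with both $f$ and~$g$.

By Theorem~\ref{thm.proper}, on a minimal subgraph where two embeddings differ, one of them is indecomposable, and there Matveev's algorithms detect the difference. We use the same results from~\cite{Mat} as the original proof, but only their yes/no answers. We do not recover the canonical decompositions of~\cite{FMQS}, which are of independent interest, and our algorithm is not meant to be faster.

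Several ingredients have earlier sources. Indecomposability is Taniyama's irreducibility~\cite{Tan}, restricted to spheres that avoid the interiors of edges; a related factorization theory goes back to Suzuki~\cite{Suz}. Testing all subgraphs is the pattern of the planarity criterion of Scharlemann and Thompson~\cite{ST}, and of the comparison of flat embeddings by Robertson, Seymour and Thomas~\cite[(3.2)]{RST}. Intersecting two separations is a standard device in graph theory. Our Lemma~\ref{lem.glue} amounts to the well-definedness of the two sums of~\cite{FMQS}; we prove it by the usual argument for boundary connected sums, which avoids their delicate Proposition~4.4. Finally, Section~\ref{sec.exterior} is a pared-down version of~\cite[Section~6]{FMQS}, from which the whisker markings and the coning arguments are taken. No result of~\cite{FMQS} is assumed.

\subsection{The piecewise-linear setting}

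All spaces, maps and isotopies are piecewise-linear. For compact polyhedra $Z\subseteq Y_0\subseteq Y$, one obtains a regular neighborhood of~$Z$ in the pair $(Y,Y_0)$ by triangulating~$Y$ with $Y_0$ and~$Z$ as subcomplexes, and taking all simplices of the second barycentric subdivision that meet~$Z$. We use the following textbook facts.

\begin{itemize}
\item[(P1)] A $2$-sphere in~$S^3$ divides it into two balls~\cite{Ale}. A homeomorphism between the boundaries of two balls extends over the balls by coning \cite[1.10]{RS}.
\item[(P2)] Any two regular neighborhoods of~$Z$ in $(Y,Y_0)$ differ by an isotopy of~$Y$ that fixes~$Z$ and preserves~$Y_0$ \cite[3.24, 4.11]{RS}.
\item[(P3)] If a compact $3$-manifold~$M$ is obtained from a $3$-manifold~$M_0$ by attaching a ball~$L$ along a boundary disc, then there is a homeomorphism $M\to M_0$ that is the identity outside any prescribed neighborhood of~$L$ \cite[3.25]{RS}.
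\item[(P4)] In a connected oriented $n$-manifold without boundary, any two points differ by a compactly supported ambient isotopy, and so do any two orientation-preserving embeddings of an $n$-ball \cite[3.33, 3.34]{RS}.
\item[(P5)] For a compact manifold~$M$, an isotopy of~$\partial M$ extends to~$M$ through a collar \cite[3.22]{RS}. Taking the collar thin keeps the support of the extension arbitrarily close to the original support.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sec.definitions} fixes terminology, and Section~\ref{sec.splitting} proves Theorem~\ref{thm.proper}. Section~\ref{sec.exterior} treats marked exteriors. Section~\ref{sec.algorithm} states the results we take from~\cite{Mat} and deduces Theorem~\ref{thm.main}.

\section{Basic definitions}\label{sec.definitions}

Throughout, $G$ is a finite graph, regarded as a polyhedron. For bookkeeping, each edge~$e$ has a direction and a label $n(e)\in\{1,2,\dots\}$, with different edges having different labels. Subgraphs inherit these data. An \textbf{embedding} of~$G$ is an embedding into an oriented $3$-sphere. In proofs we may take this sphere to be $S^3=\partial[-1,1]^4$.

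\begin{dfn}
Let $f,g$ be embeddings of~$G$. A homeomorphism $h\colon W\to W'$ between subpolyhedra of their ambient spheres \textbf{matches} $f$ with~$g$ if $h(f(c)\cap W)=g(c)\cap W'$ for each vertex or edge~$c$, and $h$ respects the directions of the edges. An \textbf{equivalence} is an orientation-preserving homeomorphism of the whole spheres that matches $f$ with~$g$. If one exists, we write $f\sim g$.
\end{dfn}

\begin{dfn}
A \textbf{separation} of~$G$ is a pair $(A,B)$ of subgraphs such that $A\cup B=G$ and $A\cap B$ is empty or a single vertex. It is \textbf{proper} if $A\ne G\ne B$. An embedding~$f$ \textbf{splits along} $(A,B)$ if some $2$-sphere~$S$ with $S\cap f(G)=f(A\cap B)$ divides~$S^3$ into balls $Q_A\supseteq f(A)$ and $Q_B\supseteq f(B)$. We call~$f$ \textbf{decomposable} if it splits along some proper separation.
\end{dfn}

If $f$ splits along $(A,B)$, then so does every equivalent embedding. Also, for each subgraph~$H$, the same sphere splits $f|_H$ along $(A\cap H,B\cap H)$.

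\section{Splittings of spatial graphs}\label{sec.splitting}

\subsection{Assembling equivalences}

\begin{lem}[Gluing along a common separation]\label{lem.glue}
Suppose that $f$ and~$g$ both split along $(A,B)$. If $f|_A\sim g|_A$ and $f|_B\sim g|_B$, then $f\sim g$.
\end{lem}

\begin{proof}
If $A\cap B$ is empty, add a common isolated vertex to $A$ and~$B$, and let $f$ and~$g$ send it to points of their splitting spheres. The hypotheses persist by~(P4), since the complement of a graph in~$S^3$ is connected. So we may assume that $A\cap B=\{v\}$.

Let $S,Q_A,Q_B$ be the sphere and balls that split~$f$. Form a regular neighborhood of the vertices in $(S^3,f(G))$, from a triangulation in which $S$ is also a subcomplex. Its component~$N$ at~$f(v)$ is a cone with apex~$f(v)$, and meets $f(G)$ in a subcone. Put
\[
W=S^3\setminus\intr N,\qquad W_A=W\cap Q_A,\qquad W_B=W\cap Q_B,\qquad D=W\cap S.
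\]
We have removed a regular neighborhood of the point~$f(v)$ from each of $Q_A$, $Q_B$ and~$S$. Hence $W_A$ and~$W_B$ are balls, meeting in the disc~$D$. Note that $f(A)$ misses~$W_B$ and $f(B)$ misses~$W_A$. Use primes for the corresponding objects for~$g$.

Fix a homeomorphism $\delta\colon D\to D'$ that preserves the orientations induced from $W_A$ and~$W_A'$. It then also preserves those induced from $W_B$ and~$W_B'$.

\begin{claim}
The map~$\delta$ extends to an orientation-preserving homeomorphism $h_A\colon W_A\to W_A'$ that matches $f|_A$ with~$g|_A$.
\end{claim}

Start with an equivalence from $f|_A$ to~$g|_A$. By~(P2), applied to the vertices in $(S^3,g(A))$, we may assume that it carries $N$ to~$N'$, and so $W$ to~$W'$. By~(P3) there are orientation-preserving homeomorphisms $W\to W_A$ and $W'\to W_A'$ that fix $f(A)\cap W$ and $g(A)\cap W'$, respectively. Combining these three maps gives an~$h_A$ with all the required properties, except that it need not extend~$\delta$.

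Now $h_A|_D$ and~$\delta$ are orientation-preserving embeddings of a disc into $\partial W_A'\setminus g(A)$. This surface is a sphere with finitely many punctures, so it is connected. By~(P4), a compactly supported isotopy of it carries $h_A|_D$ to~$\delta$. By~(P5), this extends to an isotopy of~$W_A'$ that fixes $g(A)\cap W_A'$. Composing $h_A$ with its final map proves the claim.

In the same way $\delta$ extends to $h_B\colon W_B\to W_B'$. The union $h_A\cup h_B\colon W\to W'$ matches $f$ with~$g$, and coning its restriction $\partial N\to\partial N'$ extends it to an equivalence.
\end{proof}

\subsection{Combining two splittings}

\begin{lem}[Placing a graph in a ball]\label{lem.place}
Let $f$ be an embedding of a graph~$H$, let $U$ be a set of at most two vertices of~$H$, let $Q\subset S^3$ be a $3$-ball, and let $p\colon U\to\partial Q$ be injective. Then there is an embedding $k\sim f$ with $k|_U=p$ and $k(H\setminus U)\subset\intr Q$.
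\end{lem}

\begin{proof}
There is a $3$-ball~$L$ with $L\cap f(H)=f(U)\subset\partial L$. Indeed, if $U$ is empty, take a tetrahedron missing~$f(H)$. Otherwise, for each $u\in U$ take a small tetrahedron that has~$f(u)$ as a corner and contains no other point of~$f(H)$. If there are two tetrahedra, join them by a thin tube missing~$f(H)$.

By~(P1), $Q_0=S^3\setminus\intr L$ is a ball. By~(P4), there is an orientation-preserving homeomorphism $\partial Q_0\to\partial Q$ sending $f(u)$ to~$p(u)$ for each $u\in U$. Cone it on both sides to a homeomorphism~$h$ of~$S^3$ with $h(Q_0)=Q$, and put $k=h\circ f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.proper}]
Let $f$ and~$g$ split along the proper separations $(A_+,A_-)$ and $(B_+,B_-)$, respectively. For signs $s,t\in\{+,-\}$, consider the subgraph and the $3$-ball
\[
G_{st}=A_s\cap B_t,\qquad Q_{st}=\{x\in S^3 : sx_1\ge0,\ tx_2\ge0\}.
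\]
We construct an embedding~$k$ of~$G$ that places each $G_{st}$ in~$Q_{st}$.

For a point $z\in G$, let $\alpha(z)=0$ if $z\in A_+\cap A_-$, and otherwise let $\alpha(z)$ be the sign~$s$ with $z\in A_s$. Define $\beta(z)$ likewise from $(B_+,B_-)$. The set~$U$ where $\alpha$ or~$\beta$ vanishes consists of at most two vertices. Choose distinct points $p(u)\in S^3$, for $u\in U$, whose first two coordinates have signs $\alpha(u)$ and~$\beta(u)$. Then $p(u)\in\partial Q_{st}$ whenever $u\in G_{st}$.

Lemma~\ref{lem.place} gives embeddings $k_{st}\sim f|_{G_{st}}$ that agree with~$p$ on $U\cap G_{st}$ and send the rest of~$G_{st}$ into $\intr Q_{st}$. Each point of $G\setminus U$ lies in exactly one~$G_{st}$, so these four maps form an embedding~$k$ of~$G$. For every $z\in G$, the first two coordinates of~$k(z)$ have signs $\alpha(z)$ and~$\beta(z)$. Thus the sphere $\{x_1=0\}$ splits~$k$ along $(A_+,A_-)$, and the sphere $\{x_2=0\}$ splits~$k$ along $(B_+,B_-)$. Since each~$G_{st}$ is a proper subgraph, we also have
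\begin{equation}\label{eq.quadrants}
k|_{G_{st}}\sim f|_{G_{st}}\sim g|_{G_{st}}.
\end{equation}

Fix a sign~$s$. Both $k|_{A_s}$ and $g|_{A_s}$ split along $(G_{s+},G_{s-})$. So does $f|_{A_s}$, because it is equivalent to $g|_{A_s}$ by hypothesis. Lemma~\ref{lem.glue} and~\eqref{eq.quadrants} now give $k|_{A_s}\sim f|_{A_s}$. This holds for both signs, so Lemma~\ref{lem.glue} applied to $(A_+,A_-)$ gives $k\sim f$. Exchanging the roles of $f$ and~$g$, and of the two separations, gives $k\sim g$.
\end{proof}

\section{The marked exterior of an embedding}\label{sec.exterior}

\subsection{Construction and faithfulness}

Let $f$ be an embedding of~$G$. Choose a regular neighborhood of the vertices in $(S^3,f(G))$, and let $Y$ be the closure of its complement. The neighborhood consists of one ball~$N_v$ for each vertex~$v$. This ball is a cone with apex~$f(v)$, and meets~$f(G)$ in the cone on $\deg v$ points of~$\partial N_v$.

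Next choose a regular neighborhood of $f(G)\cap Y$ in~$Y$, and let $X$ be the closure of its complement in~$Y$. This neighborhood consists of one $1$-handle $N_e\cong[-1,1]^2\times[0,1]$ for each edge~$e$, with core $f(e)\cap Y$ and with its two end discs on~$\partial Y$.

The $3$-manifold~$X$ is compact, connected and oriented. Its boundary is divided into \textbf{vertex regions} $R_v=N_v\cap X$, which are spheres with holes, and \textbf{edge regions} $R_e=N_e\cap X$, which are annuli. The boundary circles of~$R_e$ are the initial and the terminal \textbf{juncture} of~$e$.

For each $n\ge1$, fix the following model in the oriented annulus $S^1\times[0,1]$. From three points of $S^1\times\{0\}$, draw respectively $1$, $2$ and $n+2$ short arcs into the interior, disjoint except at their starting points. We call these arcs \textbf{whiskers}. For each edge~$e$, transport the model with $n=n(e)$ to~$R_e$ by an orientation-preserving homeomorphism $\varphi_e\colon S^1\times[0,1]\to R_e$ that takes $S^1\times\{0\}$ to the initial juncture.

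\begin{dfn}
A \textbf{marked exterior} of~$f$ is a pair $(X,P)$ obtained in this way, where $P\subset\partial X$ is the union of all junctures and whiskers.
\end{dfn}

A triangulated marked exterior can be computed from a triangulation of~$S^3$ in which the vertices and edges are subcomplexes. The neighborhoods come from barycentric subdivisions. The whiskers can simply be drawn in a subdivision of~$R_e$, since any system with the multiplicities and cyclic order of the model comes from some~$\varphi_e$.

\begin{prop}[Invariance of marked exteriors]\label{prop.invariance}
If $f\sim g$, then any marked exteriors $(X,P)$ of~$f$ and $(X',P')$ of~$g$ are homeomorphic as pairs.
\end{prop}

\begin{proof}
Take an equivalence. Adjust it by~(P2) so that it carries $Y$ to~$Y'$, and adjust its restriction to~$Y$ by~(P2) again so that it carries each $N_e$ to~$N_e'$. We obtain an orientation-preserving homeomorphism $h\colon X\to X'$ that takes each edge region and its initial juncture to their counterparts. An orientation-preserving homeomorphism of an annulus that preserves each boundary circle is isotopic to the identity, if the boundary is allowed to move. So an isotopy of~$R_e'$ carries $h\circ\varphi_e$ to~$\varphi_e'$. By~(P5), these isotopies extend over the vertex regions and then over~$X'$. The extension carries $h(P)$ to~$P'$.
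\end{proof}

\begin{prop}[Faithfulness of marked exteriors]\label{prop.faithful}
Suppose that $G$ is non-empty and has no isolated vertices. If two embeddings $f,g$ of~$G$ have homeomorphic marked exteriors, then $f\sim g$.
\end{prop}

\begin{proof}
Let $h\colon(X,P)\to(X',P')$ be a homeomorphism. The junctures are the only circles in the patterns, so $h$ takes junctures to junctures, regions to regions, and whiskers to whiskers. As $R_e$ is the only region with exactly $n(e)+5$ whiskers, we have $h(R_e)=R_e'$. Moreover, $(\varphi_e')^{-1}\circ h\circ\varphi_e$ fixes the three starting points of the whiskers, since their multiplicities differ. It therefore preserves the circle $S^1\times\{0\}$ with its orientation, and hence the orientation of the annulus. So $h$ is orientation-preserving, and it respects initial and terminal junctures. Every vertex region adjoins a juncture, so also $h(R_v)=R_v'$.

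Now extend~$h$ by coning three times: over the end discs of the handles~$N_e$ from their centers, over the handles from the midpoints of their cores, and over the balls~$N_v$ from the points~$f(v)$. Each time the graph is a subcone, so the result is an equivalence.
\end{proof}

Three graphs need separate treatment. Call~$G$ \textbf{elementary} if it is empty, a single vertex, or a single edge with two distinct endpoints.

\begin{lem}[Embeddings of elementary graphs]\label{lem.elementary}
Any two embeddings of an elementary graph are equivalent.
\end{lem}

\begin{proof}
The empty case is trivial, and the case of a vertex is~(P4). For an edge~$e$ with endpoints $u,v$, the union $N_u\cup N_e\cup N_v$ is a ball, so both exteriors are balls by~(P1). The map $\varphi_e'\circ\varphi_e^{-1}$ extends by coning over the discs $R_u,R_v$ and then over~$X$. Now apply Proposition~\ref{prop.faithful}.
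\end{proof}

\subsection{Properties of marked exteriors}

\begin{dfn}
Let $M$ be a compact connected orientable $3$-manifold. A \textbf{boundary pattern} is a graph $P\subset\partial M$ without isolated points. The manifold~$M$ is \textbf{irreducible} if every $2$-sphere in its interior bounds a ball in~$M$. The pair $(M,P)$ is \textbf{boundary-irreducible} if, for every properly embedded disc $D\subset M$ missing~$P$, the circle~$\partial D$ bounds a disc in $\partial M\setminus P$.\footnote{This is the reading of Matveev's definition adopted in \cite[Section~6.2]{FMQS}. Our proof works unchanged if one only asks for a disc in~$\partial M$.}

We call $(M,P)$ \textbf{admissible} if it is irreducible and boundary-irreducible, $P$ is non-empty, and no component of~$\partial M$ is a sphere.
\end{dfn}

\begin{prop}[Admissibility from indecomposability]\label{prop.admissible}
If $G$ is not elementary and $f$ is an indecomposable embedding of~$G$, then its marked exterior $(X,P)$ is admissible.
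\end{prop}

\begin{proof}
\emph{Step 1: $X$ is irreducible.} A sphere in $\intr X$ divides~$S^3$ into two balls. Since $f$ is indecomposable, one of them misses~$f(G)$. Each $N_v$ and~$N_e$ is connected, meets~$f(G)$ and misses the sphere, so it misses this ball. Hence the ball lies in~$X$.

\emph{Step 2: if $D\subset X$ is a properly embedded disc with $\partial D\subset\intr R_v$, then $\partial D$ bounds a disc in $\intr R_v$.} The union of~$D$ with the cone on~$\partial D$ in~$N_v$ is a sphere that meets~$f(G)$ only in~$f(v)$. The two discs into which $\partial D$ cuts~$\partial N_v$ lie on opposite sides of this sphere. If both met~$f(G)$, then each side would contain an edge, and $f$ would be decomposable. So one of them misses~$f(G)$. It then misses the end discs of all handles, and so lies in $\intr R_v$.

\emph{Step 3: no essential circle in an annulus $\intr R_e$ bounds a properly embedded disc in~$X$.} Suppose that one does, and let $v$ be the vertex at either end of~$e$. Ignoring the pattern, use~(P5) to slide the boundary of the disc just across the juncture at that end, into~$R_v$. It now cuts~$\partial N_v$ into two discs, one of which contains exactly one point of~$f(G)$. By Step~2 the other contains none, so $\deg v=1$. Thus $e$ has distinct endpoints $u,v$, both of degree~$1$, and the boundary of the ball $N_u\cup N_e\cup N_v$ splits~$e$ from the rest of~$G$. As $f$ is indecomposable, the rest is empty. So $G$ is elementary, a contradiction.

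\emph{Step 4: conclusion.} Let $D$ be a properly embedded disc missing~$P$. Then $\partial D$ lies in the interior of one region, where it bounds a disc by Steps 2 and~3. That disc misses~$P$, since each whisker starts on a juncture and avoids~$\partial D$. Hence $(X,P)$ is boundary-irreducible.

An embedding of two or more vertices without edges is decomposable. So $G$ has an edge~$e$, and $P\neq\emptyset$. Finally, if a component of~$\partial X$ were a sphere, then $X$ would be a ball by Step~1. An essential circle in~$R_e$ would then bound a properly embedded disc, contrary to Step~3.
\end{proof}

\section{Algorithmic recognition of spatial graphs}\label{sec.algorithm}

A $3$-manifold is \emph{sufficiently large} if it contains a closed connected two-sided incompressible surface other than a sphere or a projective plane. An irreducible, boundary-irreducible pair $(M,P)$ is \emph{Haken} if $M$ is sufficiently large, or if $M$ is a handlebody of positive genus and $P\ne\emptyset$ \cite[Definition~6.1.5]{Mat}.

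\begin{thm}[Haken, Matveev]\label{thm.matveev}
The following hold for compact connected orientable triangulated $3$-manifolds with boundary pattern.
\begin{enumerate}
\item[(a)] It is decidable whether $M$ is irreducible \cite[pp.~161--162]{Mat} and, if it is, whether $(M,P)$ is boundary-irreducible \cite[Theorem~4.1.13]{Mat}.
\item[(b)] If $M$ is irreducible and $\partial M\ne\emptyset$, then $M$ is sufficiently large or a handlebody \cite[Corollary~4.1.27]{Mat}.
\item[(c)] It is decidable whether two Haken pairs are homeomorphic as pairs \cite[Theorem~6.1.6]{Mat}.
\end{enumerate}
\end{thm}

Admissibility is decidable by~(a), as spheres in the boundary are recognized by their Euler characteristic. Admissible pairs are Haken by~(b), so they can be compared by~(c). Condition~(ii) below is therefore decidable.

\begin{prop}[The subgraph test]\label{prop.test}
For embeddings $f,g$ of~$G$, the following are equivalent:
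\begin{enumerate}
\item[(i)] $f\sim g$;
\item[(ii)] for every subgraph $H\subseteq G$, the marked exteriors of $f|_H$ and~$g|_H$ are either both inadmissible, or both admissible and homeomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop.invariance} shows that (i) implies~(ii). Suppose that (ii) holds and (i) fails, and choose a minimal subgraph~$H$ with $f|_H\not\sim g|_H$. By Lemma~\ref{lem.elementary}, $H$ is not elementary. By Theorem~\ref{thm.proper}, one of $f|_H$ and~$g|_H$ is indecomposable, so its marked exterior is admissible by Proposition~\ref{prop.admissible}. In particular $H$ is non-empty and has no isolated vertex, since such a vertex would contribute a sphere to the boundary. By~(ii) the two marked exteriors are homeomorphic. Proposition~\ref{prop.faithful} gives $f|_H\sim g|_H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
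Let $\Gamma,\Gamma'$ be the given decorated spatial graphs. Let $G$ be the graph~$\Gamma$, with its edges directed and labeled arbitrarily, and let $f$ be its inclusion into the ambient sphere.

Define a \emph{correspondence} to consist of bijections from the vertices and edges of~$G$ to those of~$\Gamma'$, together with a direction on each edge of~$\Gamma'$, such that the initial and terminal vertices of each edge go to those of its image. There are finitely many correspondences. Each is induced by an embedding~$g$ of~$G$ with image~$\Gamma'$, and the marked exteriors of the restrictions of~$g$ can be computed from the correspondence.

Every isomorphism of the undecorated spatial graphs induces a correspondence, and those inducing a given one are exactly the equivalences from $f$ to the associated~$g$. Whether an isomorphism respects the colors and the edge orientations, including those of loops, can be read off from its correspondence. So we list the correspondences that respect the decorations, and test condition~(ii) of Proposition~\ref{prop.test} for each. The graphs $\Gamma$ and~$\Gamma'$ are isomorphic if and only if one of these tests succeeds.
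\end{proof}

\begin{thebibliography}{FMQS24}

\bibitem[Ale24]{Ale}
J.~W. Alexander, \emph{On the subdivision of $3$-space by a polyhedron}, Proc. Nat. Acad. Sci. USA \textbf{10} (1924), 6--8.

\bibitem[FMQS24]{FMQS}
S.~Friedl, L.~Munser, J.~P. Quintanilha and Y.~Santos Rego, \emph{Canonical decompositions and algorithmic recognition of spatial graphs}, Proc. Edinb. Math. Soc. \textbf{67} (2024). Numbering refers to the preprint arXiv:2105.06905 of May 2021.

\bibitem[Mat07]{Mat}
S.~Matveev, \emph{Algorithmic topology and classification of $3$-manifolds}, 2nd ed., Algorithms and Computation in Mathematics~9, Springer, 2007.

\bibitem[RST93]{RST}
N.~Robertson, P.~D. Seymour and R.~Thomas, \emph{Linkless embeddings of graphs in $3$-space}, Bull. Amer. Math. Soc. \textbf{28} (1993), 84--89.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

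\bibitem[ST91]{ST}
M.~Scharlemann and A.~Thompson, \emph{Detecting unknotted graphs in $3$-space}, J. Differential Geom. \textbf{34} (1991), 539--560.

\bibitem[Suz70]{Suz}
S.~Suzuki, \emph{On linear graphs in $3$-sphere}, Osaka J. Math. \textbf{7} (1970), 375--396.

\bibitem[Tan02]{Tan}
K.~Taniyama, \emph{Irreducibility of spatial graphs}, J. Knot Theory Ramifications \textbf{11} (2002); arXiv:math/0107007.

\end{thebibliography}

\end{document}
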